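# Size-independent refresh rates for time-averaged optical waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** A waveguide painted by a two-axis acousto-optic deflector must be refreshed faster than its atoms can respond, yet the time needed to paint it grows with its size. We show that this growth can be removed without new hardware. Two phase-locked frequency combs produce a ring of arbitrarily large radius with a period of four access times. For all radii above 50 beam waists, the ring departs from rotational symmetry by less than $6\times10^{-4}$ of its nominal depth. At 100 waists, the refresh rate is about 260 times that of point-by-point painting. We also prove that any network of $m$ monotone arcs, with individually programmed spot depths, can be painted in a time independent of its size. The cost is optical power, for which we derive a lower bound valid for every periodic drive. Large rings come within a factor of three of this bound, and long diagonal guides within 4%. All results are analytic and assume linear diffraction of a Gaussian beam.

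*Keywords:* Time-averaged potentials, Acousto-optic deflectors, Ring traps, Atomtronics

## I. GENERAL CONSIDERATIONS

### A. Introduction

Rapidly scanned laser beams provide smooth, reconfigurable traps for ultracold atoms (Schnelle *et al.*, 2008; Henderson *et al.*, 2009; Bell *et al.*, 2016). Gauthier *et al.* (2021) review these methods and identify the bandwidth of the acousto-optic deflector (AOD), rather than the laser power, as the usual limitation. A beam of waist $\sigma$ visits points about $0.6\sigma$ apart and spends at least one access time $\tau$ on each. The period $T$ therefore grows with the length of the guide, as does the phase imprinted on a condensate (Bell *et al.*, 2018). Driving with many tones at once avoids the scan, but the review notes that it yields only rectangular arrays, whose depths cannot be corrected individually.

Later work has relaxed these restrictions in several ways. Yan *et al.* (2022) illuminate one column at a time, with a period proportional to the number of columns, and observe that periodic lattices can be built largely from two or three multi-tone frames. Tan *et al.* (2024) minimize the number of such frames by matrix factorization. Holographic and multi-tone projection has been developed by Treptow *et al.* (2021) and Decruyenaere *et al.* (2026). To our knowledge, these schemes suppress the interference between tones, and none paints a curved guide with a size-independent period. Faster scanning is possible with additional deflectors (Friedman *et al.*, 2000) or dispersive modulators (Bytyqi *et al.*, 2026; Deters *et al.*, 2026).

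Here we retain the ordinary pair of crossed AODs. Since the atoms sample only the neighborhood of their guide, light may be placed elsewhere in exchange for speed. We obtain:

- a ring whose period is independent of its radius, with exponentially small corrugation;
- a size-independent period for general networks, with control of every spot;
- lower bounds on the power and period of any periodic drive.

The first construction uses the correlation between two deflectors, as do time-integrating signal processors (VanderLugt, 1992). Its geometry is that of the familiar moiré between crossed linear zone plates.

We first define the optical model. Section II treats rings and other smooth guides, Sec. III treats networks, and Sec. IV derives the lower bounds. Section V compares the methods.

### B. Deflector Model

Let the input beam have waist $w_{\rm in}$ and let the sound velocity be $\nu_s$, so that $\tau=2w_{\rm in}/\nu_s$. We measure focal-plane lengths in units of $\sigma/\sqrt2$ and times in units of $\tau/(2\sqrt2)$. A tone detuned by angular frequency $u$ from the center frequency then focuses at position $u$.

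A drive of period $T$ is a comb $s(t)=\sum_u c(u)e^{-iut}$, with $u\in\omega\mathbb Z$, $\omega=2\pi/T$ and bounded amplitudes. For linear diffraction, the Fraunhofer integral gives

$$
X(x,t)=\int \frac{dt'}{\sqrt{2\pi}}\,s(t-t')e^{-t'^2/2-ixt'}=\sum_u c(u)e^{-(x-u)^2/2}e^{-iut}. \tag{1}
$$

The second deflector, with amplitudes $d(u)$, similarly gives $Y(y,t)$. The field, intensity and diffracted power are

$$
E=XY,\qquad I=|E|^2,\qquad P(t)=\iint I\,dx\,dy .
$$

Equation (1) includes the finite acoustic transit time, chirp-induced lensing and all interference between tones.

We repeatedly use Poisson summation, and the fact that a nonnegative single-peaked function $h$, summed over a grid of pitch $\omega$, gives at most $\max h+\omega^{-1}\int h$. In particular,

$$
\sum_u e^{-(x-u)^2/2}\le M\equiv1+\sqrt{2\pi}/\omega .
$$

### C. Time-Averaging

For red-detuned light the potential is $V\propto-I$. We denote period averages by an overline. In the rapid-modulation limit, a condensate is confined by $\overline V$ and acquires the additional phase $\phi=-\hbar^{-1}\int(V-\overline V)\,dt$.

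Over any interval shorter than $T$, both $\int I\,dt$ and $\int\overline I\,dt$ lie between $0$ and $T\overline I$. The peak-to-peak imprint therefore obeys

$$
\Delta\phi\le|\overline V|\,T/\hbar . \tag{2}
$$

A single beam scanning a long guide essentially saturates Eq. (2). At fixed depth, a size-independent period thus gives a size-independent bound on the imprint.

## II. COMB-DRIVEN WAVEGUIDES

A comb with spectral phase $\theta(u)$ illuminates position $u$ at times near $\theta'(u)+nT$, for integer $n$. If the two deflectors have group delays $\alpha(x)$ and $\beta(y)$, their light coincides only near the curves

$$
\alpha(x)-\beta(y)\in T\mathbb Z .
$$

The delays may span many periods. Many sweeps are then in progress together, and they share the work of painting.

### A. Ring Potentials

#### 1. Drive and resulting potential

Choose a radius $R$, a period $T\ge2\pi$ and a delay slope $v>0$. Set $\kappa=v/2R$ and $\rho=T/2v$. The drive is

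$$
c(u)=e^{i\kappa u^3/3},\qquad d(u)=e^{i\kappa(R^2u-u^3/3)},\qquad |u|\le B\equiv R+\rho+T . \tag{3}
$$

Its delays coincide on $x^2+y^2=R^2$. Define the nominal peak intensity, which does not depend on $R$, and a small parameter:

$$
I_0=\frac{\pi}{\omega^3}\sqrt{\frac{4\pi}{2+v^2}},\qquad
q=\exp\left[-\frac{T^2}{4+\kappa^2T^2+2v^2(1+\rho/R)^2}\right].
$$

*Rotational symmetry –* Suppose $q\le1/10$. At every point with $r=\sqrt{x^2+y^2}\le R+\rho$,

$$
|\overline I(x,y)-F(r)|\le\sqrt{2+v^2}\,\big(5q+11e^{-T^2/8}\big)I_0 , \tag{4}
$$

where, with $A=1-i\kappa p$,

$$
F(r)=\frac{\pi}{\omega^2}\sum_{p\in\omega\mathbb Z}\frac1A\exp\left[-\frac{p^2}2+i\kappa\Big(\frac{p^3}6-pR^2\Big)+\frac{i\kappa pr^2}{A}\right]. \tag{5}
$$

*Radial profile –* Writing $v_r=2\kappa r$,

$$
\left|\frac{F(r)}{I_0}-\sqrt{\frac{2+v^2}{2+v_r^2}}\sum_{n\in\mathbb Z}e^{-[\kappa(r^2-R^2)-nT]^2/(2+v_r^2)}\right|\le\frac\kappa2(3+v_r^2)\sqrt{2+v^2}. \tag{6}
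$$

For large $R$, the guide therefore has the profile $I_0e^{-(r-R)^2/w^2}$, with $w^2=1+2/v^2$. Its waist is $w\sigma$, and the neighboring rings are a distance $2\rho$ away. The correction in Eq. (6) is purely radial, so it does not corrugate the guide.

#### 2. Suppression of corrugations

To derive Eq. (4), first remove the cutoff $B$. Collect the pairs of tones at $u\pm p/2$, which beat at frequency $p$. Their cubic phases differ by $\kappa(pu^2+p^3/12)$. Only opposite beat frequencies of $|X|^2$ and $|Y|^2$ survive averaging, so

$$
\begin{aligned}
\overline I&=\sum_{p\in\omega\mathbb Z}e^{-p^2/2+i\kappa(p^3/6-pR^2)}S_p(x)S_p(y),\\
S_p(x)&=\sum_{u\in\omega\mathbb Z+p/2}e^{i\kappa pu^2-(x-u)^2}.
\end{aligned} \tag{7}
$$

Poisson summation gives

$$
S_p(x)=\frac1\omega\sqrt{\frac\pi A}\sum_{j\in\mathbb Z}(-1)^{jp/\omega}\exp\left[\frac{(x-ijT/2)^2}{A}-x^2\right]. \tag{8}
$$

The $j=0$ exponential is $e^{i\kappa px^2/A}$. Its product with the corresponding factor in $y$ depends only on $r^2$, and yields exactly Eq. (5). Three errors remain.

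*Other Poisson orders –* The $j$th exponential in Eq. (8) has modulus $\exp[-(jT/2-\kappa px)^2/|A|^2]$. For $|p|\le T/2$ we have $|A|^2\le\gamma\equiv1+\kappa^2T^2/4$. Let $\mathbf J=(j,l)T/2$ label the orders on the two axes. Completing the square in $p$ and using $|\mathbf J\cdot\mathbf r|\le|\mathbf J|r$ gives

$$
\frac{p^2}2+\frac{|\mathbf J-\kappa p\mathbf r|^2}{\gamma}\ge\frac{(p-p_*)^2}{2}+\frac{|\mathbf J|^2}{\gamma+2\kappa^2r^2},
$$

where $p_*$ minimizes the left side. Summed over $p$, order $(j,l)$ therefore contributes at most $(\pi M/\omega^2)q^{j^2+l^2}$. For $q\le1/10$, the sum of $q^{j^2+l^2}$ over nonzero orders is below $5q$.

*High beat frequencies –* Since $\omega\le1$, we have $|S_p|\le2\sqrt\pi/\omega$. The $p$th terms of Eqs. (7) and (5) thus have moduli totaling at most $5\pi e^{-p^2/2}/\omega^2$. Those with $|p|>T/2$ contribute at most $10(\pi M/\omega^2)e^{-T^2/8}$.

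*Finite bandwidth –* Every omitted tone lies further than $T$ from $x$. Restoring the cutoff changes each of $X$ and $Y$ by at most $2Me^{-T^2/2}$. Both fields are bounded by $M$, so $I$ changes by at most $8M^4e^{-T^2/2}$. For $T\ge2\pi$ this is below $(\pi M/\omega^2)e^{-T^2/8}$.

Adding the three errors, and using $\pi M/\omega^2\le\sqrt{2+v^2}\,I_0$, proves Eq. (4).

#### 3. Radial profile

In Eq. (5), write

$$
i\kappa pr^2/A=i\kappa pr^2-v_r^2p^2/4A .
$$

Replace $A$ and $e^{i\kappa p^3/6}$ by unity. Since $|A^{-1}-1|\le\kappa|p|$ and $\operatorname{Re}A^{-1}>0$, each summand changes by at most

$$
\kappa e^{-p^2/2}\left[|p|+\left(\tfrac16+\tfrac14v_r^2\right)|p|^3\right].
$$

For $\omega\le1$, the sums of $|p|e^{-p^2/2}$ and $|p|^3e^{-p^2/2}$ are below $3.22/\omega$ and $6.32/\omega$. This gives the right side of Eq. (6). The simplified series is Gaussian in $p$, and its Poisson sum is the series on the left.

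#### 4. Optical power

Integrating the truncated form of Eq. (7) over the plane gives

$$
\overline P=\pi\sum_pe^{-p^2/2+i\kappa(p^3/6-pR^2)}Z_p^2,\qquad Z_p=\sum_ue^{i\kappa pu^2},
$$

where $u$ runs over midpoints of the available pairs. Here $Z_0=2B/\omega+O(1)$.

Van der Corput's estimate states that a sum of $N$ consecutive terms $e^{2\pi i\varphi(k)}$, with constant $|\varphi''|=\lambda>0$, is $O(N\lambda^{1/2}+\lambda^{-1/2})$ (Titchmarsh, 1986, Theorem 5.9). Taking $\lambda=\kappa|p|\omega^2/\pi$ gives, for fixed $v$ and $p\ne0$,

$$
|Z_p/Z_0|^2=O\!\left(\frac{|p|\omega^2+|p|^{-1}}{R}\right).
$$

Summing over $p$, for $2\pi\le T\le R$,

$$
\overline P=4\sqrt{\pi(2+v^2)}\,\frac{I_0R^2}{T}\left[1+O\!\left(\frac{T\ln T}{R}\right)\right]. \tag{9}
$$

### B. Other Smooth Guides and Feedforward

Interleaving $Q$ sweeps provides control of the local depth. Let $T=Q\Delta$ with $\Delta\ge2\pi$, and take

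$$
c(u)=\omega\,e^{i\int^u\alpha}\sum_{n=0}^{Q-1}a_n(u)e^{in\Delta u}.
$$

Define $d(u)$ likewise from $\beta$ and $b_n$, and extend the index $n$ periodically. Assume that the amplitudes lie in $[0,1]$, that $|\alpha'|,|\beta'|\le v_1$, and that $|\alpha''|,|\beta''|,|a_n'|,|b_n'|\le\eta$. With $\Sigma=2+\alpha'(x)^2+\beta'(y)^2$, the average intensity is

$$
\overline I=\frac{4\pi^{5/2}}{T\sqrt\Sigma}\sum_{n=0}^{Q-1}\sum_{k\in\mathbb Z}a_n(x)^2b_{n+k}(y)^2e^{-[\alpha(x)-\beta(y)-k\Delta]^2/\Sigma}+O\big(\eta+e^{-\Delta^2/(4+4v_1^2)}\big). \tag{10}
$$

The implied constant depends only on $Q$ and $v_1$.

To derive this, replace $a_n(u)$ by $a_n(x)$ in Eq. (1), and replace the spectral phase by its quadratic Taylor polynomial at $x$. The Gaussian factor makes the total error $O(\eta)$. Poisson summation then expresses $X$ as a train of pulses with moduli

$$
\sqrt{2\pi}\,a_n(x)(1+\alpha'^2)^{-1/4}\exp\left[-\frac{(t-\alpha-n\Delta)^2}{2(1+\alpha'^2)}\right],\qquad n\in\mathbb Z .
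$$

Products of distinct pulses sum to $O(e^{-\Delta^2/(4+4v_1^2)})$. The same holds for $Y$. Integrating the remaining Gaussian products over a period gives Eq. (10).

*Curved guides –* Consider a smooth arc with finite, nonzero slope and unit normal $(n_x,n_y)$. Along it, set $\alpha'(x)=vn_x$ and $\beta'(y)=-vn_y$, and extend both functions smoothly. Then $\alpha-\beta$ is constant on the arc, and we choose that constant to be zero. With $Q=1$, Eq. (10) describes a guide of uniform width $w$, whose depth follows $a_0(x)^2$. Enlarging the arc by a factor $R$ gives $\eta=O(1/R)$ and leaves the period unchanged.

*Ring corrections –* Any trigonometric polynomial in the azimuth can be written on the ring as $W_1(x/R)+(y/R)W_2(x/R)$, with polynomials $W_1$ and $W_2$. Use the ring delays with $Q=2$ and, up to normalization,

$$
a_{0,1}^2=W_1\pm2W_2,\qquad b_{0,1}^2=\tfrac12(1\pm y/2R).
$$

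Then $a_0^2b_0^2+a_1^2b_1^2$ is the required depth profile. The amplitudes are admissible when $W_1>2|W_2|$, which holds for sufficiently small corrections to a uniform ring. Doubling the period thus permits feedforward with no symmetry restriction. Unlike the error in Eq. (6), the $O(1/R)$ error here is not shown to be purely transverse.

### C. Technical Considerations

A convenient choice for Eq. (3) is $v=2$ and $T=4\tau=8\sqrt2$. For every $R\ge50\sigma$ we then have $q<4.2\times10^{-5}$, and Eq. (4) gives

$$
|\overline I-F(r)|<6\times10^{-4}I_0 .
$$

The limiting waist is $1.22\sigma$ and the ring spacing is $4\sigma$. Equation (6) guarantees radial barriers above $0.7I_0$.

At $R=100\sigma$, each deflector carries about 560 tones. For $\tau=4.6\ \mu$s they span 30 MHz and refresh the ring at 54 kHz. Point-by-point painting needs about 1050 points and runs at 0.21 kHz. The leading term $\pi Z_0^2$ of the comb power is about 24 times the single-beam power at equal depth.

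Three practical qualifications apply:

- The other rings are also traps, so loading must select the intended one.
- The peak amplitude of the multi-tone signal must remain in the linear regime. This reduces the diffraction efficiency, which is not included in $\overline P$.
- Aperture clipping and frequency-dependent phase errors are absent from Eq. (1) and would require calibration.

## III. ARBITRARY WAVEGUIDE NETWORKS

Junctions and crossings are not generally described by one pair of group delays. A pulsed drive can accommodate them by placing its unwanted spots away from the atoms.

Call a planar set *monotone* if $(x-x')(y-y')\ge0$ for all pairs of its points, or if this product is $\le0$ for all pairs. Let $\Gamma$ be a union of $m$ bounded monotone arcs. For example, a convex loop has $m\le4$. Fix a grid pitch $h$, a spot width $w>1$ and a distance $\rho_0$. Let $U$ contain the points within $\rho_0$ of $\Gamma$.

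*Size-independent period –* Assign arbitrary weights $W_j\in[0,1]$ to the points $\mathbf r_j$ of $h\mathbb Z^2$ in $U$. For every $0<\epsilon<1/2$ there is a periodic drive with

$$
\sup_{\mathbf r\in U}\Big|\overline I(\mathbf r)-\sum_jW_je^{-|\mathbf r-\mathbf r_j|^2/w^2}\Big|\le\epsilon,\qquad T\le Cm^2\ln^{3/2}(m/\epsilon). \tag{11}
$$

The constant $C$ depends only on $h$, $w$ and $\rho_0$. It does not depend on the lengths, curvatures or crossings of the arcs. Zero weights may be used to keep a dark margin around the guide.

### A. Frame Scheduling

The freedom to illuminate unused sites was noted by Tan *et al.* (2024). The schedule below is a cover by induced star forests (Axenovich *et al.*, 2018), obtained from the edge count used for queue layouts (Heath and Rosenberg, 1992).

Choose $D\ge1$, and let $L$ be the smallest multiple of $h$ that is at least $\rho_0+Dw$. Divide the plane into $L\times L$ blocks, indexed by column $i$ and row $j$. Call a block *protected* if it or one of its eight neighbors meets $\Gamma$. The protected blocks contain $U$, and all other blocks are at least $Dw$ from $U$.

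The indices of the blocks meeting one arc form a monotone set. The protected indices are therefore a union of $9m$ monotone sets. Split each of these into the top block of every column and the remainder. By monotonicity, the remainder has at most one block per row. After removing duplicates we have at most $18m$ disjoint pieces. Each is the graph of a monotone function $j=g(i)$, possibly with the axes exchanged.

Fix one piece. Two distinct rows $j,j'$ of this piece *conflict* if $(i,j')$ is protected for some $i$ with $g(i)=j$, or vice versa.

As $(i,j')$ runs through one of the original $9m$ sets, the pairs $(g(i),j')$ also form a monotone set. A monotone subset of a $k\times k$ array has at most $2k-1$ elements. Any $k$ rows thus have fewer than $18mk$ conflicts among themselves, so one of them has fewer than $36m$. Removing such rows successively and coloring in reverse order gives $36m$ conflict-free classes.

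For a class of rows $\mathcal R$, the only protected blocks in $g^{-1}(\mathcal R)\times\mathcal R$ are the intended blocks $(i,g(i))$. Make one frame for each class and each grid offset $(\xi,\xi')$ within a block:

- Apply unit $y$ tones at $jL+\xi'$, for $j\in\mathcal R$.
- Apply $x$ tones at $iL+\xi$, for $i\in g^{-1}(\mathcal R)$. Their squared amplitudes are the required weights at $(iL+\xi,\,g(i)L+\xi')$, taken as zero outside $U$.

Every required spot appears exactly once with its correct weight. All unwanted spots lie in unprotected blocks. The total number of frames is

$$
K\le648\,m^2(L/h)^2=O(m^2D^2).
$$

### B. Pulse Shaping

It remains to include switching transients and interference. Put $t_w=w/\sqrt{w^2-1}$ and center frame $k$ at $t_k=kDt_w$, repeating after $K$ frames. Give its tones the envelope $\exp[-(w^2-1)(t-t_k)^2/2]$. By Eq. (1), a unit tone at $x_i$ produces a field of modulus

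$$
w^{-1}\exp\left[-\frac{(t-t_k)^2}{2t_w^2}-\frac{(x-x_i)^2}{2w^2}\right].
$$

In the coordinates $\mathbf z=(t/t_w,x/w)$, distinct pulse centers are at least $D$ apart. For two such centers,

$$
S=|\mathbf z-\mathbf z_1|^2+|\mathbf z-\mathbf z_2|^2\ge D^2/2,
$$

and hence $e^{-S/2}\le e^{-D^2/8}e^{-S/4}$. The sum of $e^{-S/4}$ over all pairs is uniformly bounded. Interference in $|X|^2$ and $|Y|^2$ is therefore $O(e^{-D^2/8})$. The same argument in time alone bounds the overlap of $x$ and $y$ pulses from different frames.

Up to this error, $\overline I$ is the sum of the $K$ spot patterns multiplied by $w^{-4}\sqrt{\pi/2}/(KD)$. We remove that factor by scaling the laser power. The unwanted spots contribute $O(e^{-D^2/2})$ per frame on $U$, so the total error is

$$
O(KDe^{-D^2/8})=O(m^2D^3e^{-D^2/8}).
$$

Taking $D^2$ to be a sufficiently large multiple of $\ln(m/\epsilon)$, with $T=KDt_w$, proves Eq. (11).

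The constants in this general construction are large. It establishes the scaling, while Sec. II supplies the short periods relevant to present deflectors.

## IV. LIMITS FOR ANY PERIODIC DRIVE

The bounds below apply to every periodic drive in Eq. (1). Additional deflectors, or a trapping plane displaced to compensate a fixed chirp, lie outside this model.

### A. Local Optical Spectrum

Write $E=\sum_\nu e_\nu(\mathbf r)e^{-i\nu t}$, so that $\overline I=\sum_\nu|e_\nu|^2$. Every pair of tones contributing to $e_\nu$ has the same frequency sum. Equation (1) therefore gives

$$
e_\nu(x+a,y+a)=e_\nu(x,y)\,e^{a(\nu-x-y)-a^2}. \tag{12}
$$

Differentiating twice in $a$ shows that the variance of $\nu$, under the weights $|e_\nu|^2/\overline I$, equals $1+\frac14(\partial_x+\partial_y)^2\ln\overline I$. The field $XY^*$ has the same modulus and obeys the corresponding relation along the other diagonal. Define

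$$
\chi^2=1+\tfrac14\min_\pm(\partial_x\pm\partial_y)^2\ln\overline I .
$$

Removing the mean frequency from the appropriate field and applying Parseval's identity gives

$$
\overline{(\partial_t|E|)^2}\le\chi^2\,\overline I . \tag{13}
$$

The curvature of the averaged trap thus limits how sharply its light can be pulsed.

### B. Power Requirements

Suppose that almost every horizontal and vertical line meets a curve $\Gamma$ at most $N_c$ times, and that $\overline I>0$ on $\Gamma$. With $c_N=\sqrt{27}/4\pi\approx0.4135$, the power satisfies

$$
\overline P\ge\frac1{N_c^2}\left[\int_\Gamma\sqrt{\frac{\overline I}{c_N\chi T+3/2}}\;\sqrt{|dx\,dy|}\right]^2 . \tag{14}
$$

The derivation uses the sharp Nash inequality on the line (Carlen and Loss, 1993),

$$
\|g\|_2^6\le c_N^2\,\|g'\|_2^2\,\|g\|_1^4 .
$$

At a fixed position, put $f=|E|$ and $g=f-\min f$. Cut one period at a zero of $g$ and extend $g$ by zero. With norms taken over that period,

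$$
\|f\|_2^2\le\|g\|_2^2+\|f\|_1^2/T .
$$

Let $z=\|f\|_1^2/\|f\|_2^2\le T$. Nash's inequality and Eq. (13) give $1\le(c_N\chi z)^{2/3}+z/T$. Hence

$$
c_N\chi z\ge(1-z/T)^{3/2}\ge1-3z/2T,
$$

which rearranges to

$$
\Big(\overline{|E|}\Big)^2\ge\frac{\overline I}{c_N\chi T+3/2}. \tag{15}
$$

At each instant, the Cauchy–Schwarz inequality and the product form of $E$ give

$$
\int_\Gamma|E|\sqrt{|dx\,dy|}\le\left[\int_\Gamma|X|^2|dx|\int_\Gamma|Y|^2|dy|\right]^{1/2}\le N_c\sqrt{P(t)} .
$$

Averaging over time, and using Eq. (15) and the concavity of the square root, proves Eq. (14).

*Rings –* An ideal Gaussian guide of peak intensity $I_0$ and width $w$ has $\chi^2\le1-1/2w^2$ along its center. For a circle, $N_c=2$ and $\int\sqrt{|dx\,dy|}\approx3.389R$. Therefore

$$
\overline P\ge\frac{2.87\,I_0R^2}{c_NT\sqrt{1-1/2w^2}+3/2}. \tag{16}
$$

For $w^2=3/2$ and $T=4\tau$, this requires $0.53I_0R^2$, while the leading term of Eq. (9) is $1.54I_0R^2$. The ratio is below three, and decreases for longer periods in the range $T\ln T\ll R$.

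Equation (16) also explains the conventional limit. If the power grows only linearly with $R$, as it does for a single beam, the period must also grow linearly.

*Diagonal guides –* For the segment from $(0,0)$ to $(R,R)$, we have $N_c=1$ and $\chi^2=1-1/w^2=2/(2+v^2)$. For large $T$, Eq. (14) requires $1.710\sqrt{2+v^2}\,I_0R^2/T$.

Now take $c=d=\exp(ivu^2/2\sqrt2)$ for $0\le u\le R$. By Eq. (10), this produces the guide away from its ends. The sums $Z_p$ are geometric, and for $0<|p|<\sqrt2\,T/v$ they remain bounded as $R\to\infty$. Larger $|p|$ are suppressed by $e^{-p^2/2}$. Taking $R\to\infty$ and then $T\to\infty$,

$$
\overline P\sim\pi(R/\omega)^2=\sqrt{\pi(2+v^2)}\,I_0R^2/T .
$$

This exceeds the bound for the ideal guide by less than 4%, for every width $w>1$.

### C. Period Requirements

Let $I_{\max}=\sup\overline I$. The harmonic of $I$ at frequency $\Omega$ is $I_\Omega=\sum_\nu e_{\nu+\Omega}e_\nu^*$. Apply Eq. (12) to the two factors with $a=\Omega/4$ and $a=-\Omega/4$, respectively. Cauchy–Schwarz then gives

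$$
|I_\Omega|\le e^{-\Omega^2/8}I_{\max}.
$$

The mean of $K$ equally spaced snapshots of $I$ equals $\sum_nI_{nK\omega}$, and each snapshot is separable in $x$ and $y$. For $0<\epsilon\le I_{\max}$, it follows that $\overline I$ is uniformly within $\epsilon$ of a sum of

$$
K=\left\lceil\frac T\pi\sqrt{2\ln(3I_{\max}/\epsilon)}\right\rceil \tag{17}
$$

separable patterns. A pattern that is not separable to this accuracy needs $K\ge2$. Up to the logarithm, a period of order $\tau$ is therefore optimal.

The dependence on $m$ in Eq. (11) cannot be removed either. Let $H$ be an $m\times m$ Hadamard matrix, and suppose that $\overline I$ is within $1/8$ of $(1+H_{ij})/2$ on a rectangular grid. Such a target lies on $m$ horizontal lines.

Taking $\epsilon=1/8$ in Eq. (17) gives a matrix of rank at most $K+1$ whose entries are within $1/2$ of those of $H$. All singular values of $H$ equal $\sqrt m$, so the Eckart–Young theorem requires $m(m-K-1)\le m^2/4$. Thus

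$$
T\ge\frac{\pi(3m/4-2)}{\sqrt{2\ln(24I_{\max})}} .
$$

For worst-case filled patterns, the linear scaling of column scanning is therefore optimal up to this logarithm.

## V. CONCLUDING REMARKS

### A. Drive Comparisons

Table I summarizes the options for a ring. The scanning estimates assume a pitch of $0.6\sigma$ and one access time per step. The column estimate also uses the mirror symmetry of the ring.

**Table I.** Rings produced by two crossed AODs at fixed depth.

| Drive | Period | Period at $R=100\sigma$ | Diffracted power |
|---|---|---|---|
| Single beam | $10.5(R/\sigma)\tau$ | $1050\tau$ | $\propto R$ |
| Column scanning | $1.7(R/\sigma)\tau$ | $170\tau$ | $\propto R$ |
| Combs, Eq. (3) | $4\tau$ | $4\tau$ | $\propto R^2$ |

For waveguides, the compromise between size and refresh rate can be lifted by supplying more light. Equations (9) and (16) determine the amount needed for a large ring to within a factor of three.

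### B. Future Directions

The ring drive is a fixed waveform on each of two synchronized channels, which makes it the natural first experimental test. No experiment or simulation is reported here. On the theoretical side, the optimal period of an $m$-arc network remains between order $m$ and order $m^2$, up to logarithms. It would also be useful to find constant-envelope versions of these drives, which could improve their diffraction efficiency.

## REFERENCES

Axenovich, M., P. Dörr, J. Rollin, and T. Ueckerdt (2018), arXiv:1803.02152.

Bell, T. A., *et al.* (2016), New J. Phys. **18**, 035003.

Bell, T. A., *et al.* (2018), Phys. Rev. A **98**, 013604.

Bytyqi, E., J. Sinclair, J. Ramette, and V. Vuletić (2026), arXiv:2602.16025.

Carlen, E. A., and M. Loss (1993), Int. Math. Res. Not. **1993**, 213.

Decruyenaere, R., C. Tanghe, S. Van Wellen, and K. Van Acoleyen (2026), arXiv:2604.19421.

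Deters, A. D., Y. Li, A. Douglas, M. Greiner, and A. W. Young (2026), arXiv:2608.18071.

Friedman, N., A. Kaplan, and N. Davidson (2000), Opt. Lett. **25**, 1762.

Gauthier, G., T. A. Bell, A. B. Stilgoe, M. Baker, H. Rubinsztein-Dunlop, and T. W. Neely (2021), "Dynamic high-resolution optical trapping of ultracold atoms," arXiv:2103.10020.

Heath, L. S., and A. L. Rosenberg (1992), SIAM J. Comput. **21**, 927.

Henderson, K., C. Ryu, C. MacCormick, and M. G. Boshier (2009), New J. Phys. **11**, 043030.

Schnelle, S. K., *et al.* (2008), Opt. Express **16**, 1405.

Tan, D. B., S. Ping, and J. Cong (2024), arXiv:2401.13807.

Titchmarsh, E. C. (1986), *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press).

Treptow, D., R. Bola, E. Martín-Badosa, and M. Montes-Usategui (2021), Sci. Rep. **11**, doi:10.1038/s41598-021-00332-4.

VanderLugt, A. (1992), *Optical Signal Processing* (Wiley), Chap. 15.

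Yan, Z. Z., *et al.* (2022), Phys. Rev. Lett. **129**, 123201.
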